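\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of Toscani's convolution inequality for log-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\small
\parbox{0.85\textwidth}{
\textbf{Abstract.} We obtain Toscani's convolution inequality for the second
derivative of entropy along the heat flow by expanding one square. The expansion, a
chain rule of Wibisono and Jog, is applied to the conditional law of a linear
combination of two random vectors given their sum. It yields the exact deficit, and
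with it the cases of equality, in every dimension. Jensen's inequality, comparison of
matrices and approximation by smooth densities are not needed.

\medskip
\textbf{Keywords.} Entropy power inequality, Fisher information, log-concavity.}
\end{center}

\section{Introduction}

Let $X$ be a random vector in $\R^n$, $n\ge1$, with density $f$, and write $|A|$ for
the Hilbert--Schmidt norm of a matrix $A$. This note concerns the functional
\begin{equation}\label{J}
J(X)=J(f)=\int_{\{f>0\}}|\nabla^2\log f|^2 f\,dx .
\end{equation}
It is the third term of a sequence which begins with the entropy and the Fisher
information,
\[
H(f)=-\int f\log f\,dx,\qquad I(f)=\int_{\{f>0\}}|\nabla\log f|^2f\,dx .
\]
Indeed, if $u_t$ solves $\partial_tu=\kappa\Delta u$ and starts from a log-concave
density, then for $t>0$
\begin{equation}\label{flow}
\frac d{dt}H(u_t)=\kappa I(u_t),\qquad \frac d{dt}I(u_t)=-2\kappa J(u_t).
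\end{equation}
The first formula is de Bruijn's \cite{Sta}. The second goes back to McKean
\cite{McK}; see \cite{Vil,BN} for $n>1$.

The main theorem of Toscani's paper \cite{Tos} states that, for log-concave densities
$f,g$ and constants $a,b>0$,
\begin{equation}\label{main}
J(f*g)\le\frac{a^4}{(a+b)^4}J(f)+\frac{b^4}{(a+b)^4}J(g)
+\frac{2a^2b^2}{(a+b)^4}H(f,g),
\end{equation}
with equality only for Gaussian densities. Here
\[
H(f,g)=\sum_{i,j=1}^n\int_{\{f>0\}}\frac{\partial_if\,\partial_jf}f\,dx
\int_{\{g>0\}}\frac{\partial_ig\,\partial_jg}g\,dx .
\]
For independent vectors $X,Y$ with densities $f,g$, he deduced the analogue
\begin{equation}\label{stam}
\frac1{\sqrt{J(X+Y)}}\ge\frac1{\sqrt{J(X)}}+\frac1{\sqrt{J(Y)}}
\end{equation}
of the Blachman--Stam inequality \cite{Sta,Bla}, as well as an entropy power
inequality with a remainder.

The proof in \cite{Tos} follows Blachman and chains three estimates. Jensen's
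inequality bounds the Hessian of $-\log(f*g)$, as a quadratic form, by an average of
Hessians. A trace inequality for ordered positive matrices allows this bound to be
squared. A second use of Jensen's inequality moves the square inside the average. The
cases of equality are then traced back through the chain, and the growth conditions
are removed by appeal to a density argument. The case $f=g$, $a=b$ had been proved
earlier by Ball and Nguyen \cite[Theorem 5]{BN}. Their lemma on marginals has the same
three steps, with the Cauchy--Schwarz inequality in place of Jensen's. Bizeul
\cite[Section 2]{Biz} gave a short proof of that lemma and applied it to two different
smooth densities with arbitrary weights.

Here the chain is replaced by an identity. Put $\lambda=a/(a+b)$ and $\mu=b/(a+b)$, and
factor the joint density of $X+Y$ and $\mu X-\lambda Y$ into a marginal and a
conditional density:
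\begin{equation}\label{factor}
f(\lambda z+w)\,g(\mu z-w)=k(z)\,q(z,w),\qquad k=f*g .
\end{equation}
Apply $-\nabla_z^2\log$ to both sides, square, and take expectations. The left side
gives the right side of \eqref{main}. The right side gives $J(k)$, a second square, and
a cross term. The cross term is nonnegative because $\int q\,dw=1$ and $k$ is
log-concave.

The expansion itself is not new. Wibisono and Jog \cite[Appendix, proof of Lemma 2]{WJ}
carried it out for smooth positive joint densities, assuming that boundary terms
vanish, in order to study the convexity of mutual information in the Gaussian channel.
The splitting of the Hessian behind it is the missing information principle of
statistics \cite{Lou}, and the idea of treating a convolution as a marginal in new
coordinates is that of Carlen's proof of the Blachman--Stam inequality \cite{Car}. Our
contribution is the observation that, for the factorization \eqref{factor}, this
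expansion gives the whole of Toscani's theorem, including the cases of equality, and
that one short lemma justifies it without growth or positivity assumptions.

Section \ref{sec2} contains the complete proof of \eqref{main} and \eqref{stam}. From
the theory of log-concave densities it takes only that they are bounded and, like the
earlier proofs, that the convolution of two of them is log-concave \cite{Pre}. For
completeness, Section \ref{sec3} recovers the strengthened entropy power inequality by
the heat flow argument of \cite{Tos}.

\section{The inequality for convolutions}\label{sec2}

\subsection{Scores and the information identity}

For a nonnegative function $u\in W^{2,1}_{\rm loc}$, for instance one of class $C^2$,
the scores of first and second order are defined on $\{u>0\}$ by
\[
\rho_u=\frac{\nabla u}u,\qquad \Psi_u=\rho_u\otimes\rho_u-\frac{\nabla^2u}u,
\]
and are set to zero elsewhere. They stand for $\nabla\log u$ and $-\nabla^2\log u$,
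and by the Leibniz rule both turn products into sums. Since the weak gradient of a
function vanishes almost everywhere on each of its level sets,
\begin{equation}\label{hess}
\nabla^2u=(\rho_u\otimes\rho_u-\Psi_u)\,u\qquad\text{almost everywhere.}
\end{equation}

We call $f$ \emph{admissible} if it is a log-concave probability density in
$W^{2,1}_{\rm loc}(\R^n)$ and $J(f)=\int|\Psi_f|^2f\,dx$ is finite. This covers the
smooth densities of \cite{Tos}, and also allows $f$ to vanish outside a convex set.
The regularity requirement just gives the derivatives in \eqref{J} their meaning (see
Remark \ref{hyp}).

Our only tool is the classical equality between the two expressions for the Fisher
information matrix of a parametric family, often called Bartlett's identity. It comes
from differentiating $\int q\,dw=1$ twice. The scores of a function $q(z,w)$ are always
taken with respect to $z$.

\begin{lem}\label{info}
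Let $\Omega\subset\R^n$ be open, and let $0\le q\in W^{2,1}_{\rm loc}(\Omega\times\R^n)$
satisfy $\int q(z,w)\,dw=1$ for $z\in\Omega$. If $z\mapsto\int|\Psi_q|\,q\,dw$ is
locally integrable, then for almost every $z\in\Omega$
\[
\int\Psi_q\,q\,dw=\int\rho_q\otimes\rho_q\;q\,dw ,
\]
and both integrals converge absolutely.
\end{lem}

\begin{proof}
Test \eqref{hess} against $\varphi(z)\chi(w)$, where $\varphi\in C_c^\infty(\Omega)$
and $\chi\in C_c^\infty(\R^n)$ are nonnegative:
\[
\iint\varphi\chi\,\rho_q\otimes\rho_q\;q
=\iint\varphi\chi\,\Psi_q\,q+\iint(\nabla^2\varphi)\,\chi\,q .
\]
As $\chi\uparrow1$, the last term tends to $\int\nabla^2\varphi\,dz=0$. Taking traces
shows, by monotone convergence, that $\varphi|\rho_q|^2q$ is integrable. So we may
pass to the limit in every entry, and $\varphi$ is arbitrary.
\end{proof}

For admissible $f$, the choice $q(z,w)=f(z+w)$ gives
\begin{equation}\label{mean}
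\int\Psi_f\,f\,dx=\int\rho_f\otimes\rho_f\;f\,dx .
\end{equation}
In particular $I(f)$ is finite, so that $\nabla f$ and, by \eqref{hess}, $\nabla^2f$
are integrable.

\subsection{The proof in any dimension}

Let $X,Y$ be independent, with admissible densities $f,g$. Since $f\in W^{2,1}(\R^n)$
and $g$ is bounded, $k=f*g$ is of class $C^2$. It is log-concave, so $\Psi_k$ is
positive semidefinite on $\Omega=\{k>0\}$.

The substitution $x=\lambda z+w$, $y=\mu z-w$ preserves Lebesgue measure. Hence the
left side of \eqref{factor} is the density of $(Z,W)=(X+Y,\,\mu X-\lambda Y)$, and
\eqref{factor} defines on $\Omega\times\R^n$ the conditional density
$q\in W^{2,1}_{\rm loc}$ of $W$ given $Z$. Taking second-order scores in
\eqref{factor}, we find, almost everywhere on $\{q>0\}$,
\begin{equation}\label{split}
\lambda^2\Psi_f(x)+\mu^2\Psi_g(y)=\Psi_k(z)+\Psi_q(z,w).
\end{equation}
The left side is square integrable with respect to $kq\,dz\,dw$, while $\Psi_k$ and
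$1/k$ are locally bounded on $\Omega$. Thus $\int|\Psi_q|^2q\,dw$ is locally
integrable, and Lemma \ref{info} applies. Square \eqref{split}, integrate against
$q\,dw$, and use the lemma in the cross term. For almost every $z\in\Omega$,
\[
\int|\lambda^2\Psi_f+\mu^2\Psi_g|^2q\,dw
=|\Psi_k|^2+\int|\Psi_q|^2q\,dw+2\int(\rho_q\cdot\Psi_k\rho_q)\,q\,dw .
\]
The three terms on the right are nonnegative. Now integrate against $k\,dz$. By
independence and \eqref{mean},
\begin{equation}\label{cross}
\E\langle\Psi_f(X),\Psi_g(Y)\rangle=\langle\E\Psi_f(X),\E\Psi_g(Y)\rangle=H(f,g),
\end{equation}
so the result is
\begin{equation}\label{exact}
\begin{split}
&\lambda^4J(f)+\mu^4J(g)+2\lambda^2\mu^2H(f,g)\\
&\qquad=J(f*g)+\E|\Psi_q|^2+2\,\E\,[\rho_q\cdot\Psi_k\rho_q],
\end{split}
\end{equation}
the scores being evaluated at $(Z,W)$. This proves that $J(f*g)$ is finite and
satisfies \eqref{main}.

\subsection{The cases of equality}

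If $\Psi_q=0$ almost everywhere, then so is $\rho_q$, by Lemma \ref{info}. Therefore
\eqref{exact} shows that equality holds in \eqref{main} exactly when $\Psi_q=0$ almost
everywhere. This is the case for Gaussian densities with covariances $\lambda\Sigma$
and $\mu\Sigma$, for which \eqref{split} gives $\Psi_q=(\lambda+\mu-1)\Sigma^{-1}=0$.

Conversely, assume equality, and let $U,V$ be the interiors of the convex sets
$\{f>0\}$, $\{g>0\}$. The relation $\rho_q=0$ reads
\[
\lambda\rho_f(x)+\mu\rho_g(y)=\rho_k(x+y)\qquad\text{a.e. on }U\times V.
\]
The concave functions $\log f$ and $\log g$ are locally Lipschitz on $U$ and $V$, so
$\rho_f$ and $\rho_g$ have weak derivatives $-\Psi_f$ and $-\Psi_g$ there.
Differentiating in $x$, and separately in $y$, we get
\[
\lambda\Psi_f(x)=\Psi_k(x+y)=\mu\Psi_g(y).
\]
The outer terms depend on different variables, so they equal a constant matrix $S$.
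Thus $f=e^{-Q}$ on $U$, where $Q$ is a polynomial with Hessian $S/\lambda$. The weakly
differentiable function $fe^Q$ equals the indicator of $U$ almost everywhere. Its
gradient therefore vanishes, and $U=\R^n$. Integrability of $f$ forces $S$ to be
positive definite, so $f$ is Gaussian with covariance $\lambda S^{-1}$. In the same way
$g$ is Gaussian with covariance $\mu S^{-1}$. We have established Toscani's theorem.

\begin{thm}\label{T}
Let $n\ge1$ and $a,b>0$. Let $f,g\in W^{2,1}_{\rm loc}(\R^n)$ be log-concave
probability densities with $J(f)$ and $J(g)$ finite. Then $J(f*g)$ is finite and
\eqref{main} holds, with the deficit given by \eqref{exact}. Equality holds if and only
if $f$ and $g$ are Gaussian, with arbitrary means and with covariances $a\Sigma$ and
$b\Sigma$ for some positive definite matrix $\Sigma$.
\end{thm}

In \cite{Tos} the extremal covariances are described as multiples of the identity. For
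$n>1$ all matrices $\Sigma$ must be allowed, as we have just seen.

\begin{rem}\label{hyp}
Neither hypothesis can be omitted. If the derivatives in \eqref{J} were only taken
pointwise almost everywhere, the Laplace density would have $J(f)=0<J(f*f)$, and
\eqref{main} would fail as $a\to0$.

The need for log-concavity, left open in \cite{Tos}, is shown by the two-point mixture
studied in \cite{WJ}. Let $M_\sigma$ be the centred Gaussian density with covariance
$\sigma I_n$, and take $n=1$. The density $k(z)=\frac12M_1(z-m)+\frac12M_1(z+m)$ has
$\Psi_k=1-m^2\sech^2(mz)$, so that
\[
J(k)-1=m\,e^{-m^2/2}\int M_1(u/m)\,\bigl(m^2\sech^3u-2\sech u\bigr)\,du>0
\]
for large $m$. Write $k=f*g$, where $g=M_{1-\varepsilon}$ and $f$ is the same mixture
with $M_\varepsilon$ in place of $M_1$. Then $J(f)$ and $I(f)$ are finite, and
$J(g)=(1-\varepsilon)^{-2}<J(k)$ for small $\varepsilon$. Again \eqref{main} fails as
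$a\to0$.
\end{rem}

We turn to \eqref{stam}. By \eqref{cross} and the Cauchy--Schwarz inequality,
\begin{equation}\label{P}
P(f,g):=\sqrt{J(f)J(g)}-H(f,g)\ge0 ,
\end{equation}
so Theorem \ref{T} gives
\[
\sqrt{J(f*g)}\le\lambda^2\sqrt{J(f)}+\mu^2\sqrt{J(g)} .
\]
By \eqref{mean}, $J$ is strictly positive on admissible densities. The choice
$\lambda=\sqrt{J(g)}/(\sqrt{J(f)}+\sqrt{J(g)})$ yields \eqref{stam}, and equality
there requires equality in Theorem \ref{T}. Conversely, a Gaussian density with
covariance $a\Sigma$ has $1/\sqrt J=a/|\Sigma^{-1}|$, which is additive in $a$. This
proves the following.

\begin{cor}
Independent random vectors with admissible densities satisfy \eqref{stam}. Equality
holds if and only if they are Gaussian with proportional covariances.
\end{cor}

\section{The strengthened entropy power inequality}\label{sec3}

Let now $X,Y$ be independent with arbitrary log-concave densities $f,g$, and recall
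that such densities have finite entropy and finite second moments. Put
$N(X)=\exp(\frac2nH(f))$ and
\[
\lambda=\frac{N(X)}{N(X)+N(Y)},\quad \mu=1-\lambda,\quad
f_t=f*M_{2\lambda t},\quad g_t=g*M_{2\mu t}.
\]
These densities are admissible for $t>0$. Indeed, if $G$ is independent of $X$ with
density $M_\sigma$, differentiation under the integral gives
\[
0\le\Psi_{f*M_\sigma}(z)=\sigma^{-1}I_n-\sigma^{-2}\Cov(X\mid X+G=z)\le\sigma^{-1}I_n .
\]
Following \cite{Tos}, consider
\[
\Lambda(t)=H(f_t*g_t)-\lambda H(f_t)-\mu H(g_t).
\]
By \eqref{flow} and Theorem \ref{T},
\begin{align*}
\tfrac12\Lambda''(t)&=\lambda^3J(f_t)+\mu^3J(g_t)-J(f_t*g_t)\\
&\ge\lambda\mu\Bigl(\lambda\sqrt{J(f_t)}-\mu\sqrt{J(g_t)}\Bigr)^2
+2\lambda^2\mu^2P(f_t,g_t).
\end{align*}
In particular $\Lambda$ is convex.

To find its limits, let $u$ be a log-concave density whose covariance has trace $nv$.
Convolution increases entropy and Gaussians maximize it for given variance, so
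$H(M_\sigma)\le H(u*M_\sigma)\le H(M_{\sigma+v})$. It follows that
\[
\Lambda(\infty)=-\frac n2(\lambda\log\lambda+\mu\log\mu).
\]
Also $H(u*M_\sigma)\to H(u)$ as $\sigma\to0$. The lower bound is again the increase
under convolution. The upper bound follows from the convergence of second moments and
the lower semicontinuity of relative entropy with respect to $M_1$. Thus $\Lambda$ is
continuous at $0$.

A convex function with a finite limit at infinity has derivative tending to zero.
Integrating twice, and using the value of $\lambda$, we obtain
\begin{align*}
\frac n2\log\frac{N(X+Y)}{N(X)+N(Y)}&=\Lambda(0)-\Lambda(\infty)
=\int_0^\infty t\,\Lambda''(t)\,dt\\
&\ge4\lambda^2\mu^2\int_0^\infty t\,P(f_t,g_t)\,dt .
\end{align*}
The last expression is $2n\log R(X,Y)$, where
\[
R(X,Y)=\exp\Bigl\{\frac2n\,\lambda^2\mu^2\int_0^\infty t\,P(f_t,g_t)\,dt\Bigr\}\ge1
\]
is the remainder defined in \cite{Tos}.

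If $R(X,Y)=1$, then equality holds in \eqref{P} for $f_t,g_t$ at almost every $t$. The
two independent second-order scores are then proportional, hence constant, so $f_t$
and $g_t$ are Gaussian with proportional covariances. Letting $t\to0$ shows the same
for $f$ and $g$. Conversely, for such a pair $N(X+Y)=N(X)+N(Y)$, and the bound above
forces $R(X,Y)=1$. We arrive at the following statement.

\begin{thm}
Independent random vectors $X,Y$ in $\R^n$ with log-concave densities satisfy
\[
N(X+Y)\ge[N(X)+N(Y)]\,R(X,Y)^4\ge[N(X)+N(Y)]\,R(X,Y).
\]
Moreover, $R(X,Y)=1$ if and only if $X$ and $Y$ are Gaussian with proportional
covariances.
\end{thm}

The inequality in \cite{Tos} is the one with the first power of $R$. The fourth power
comes only from keeping track of the constants in \eqref{flow}.

\section{Conclusions}

Toscani's inequality is what remains of the identity \eqref{exact} when two nonnegative
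terms are dropped. Lemma \ref{info} supplies the regularity of the convolution, the
term $H(f,g)$, the form of the cross term and the equation for the extremal densities,
while the log-concavity of $f*g$ supplies the sign. We have not addressed the problem,
raised in \cite{Tos}, of bounding $R(X,Y)$ from below by a distance to the Gaussian
densities.

\end{document}
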